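\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\allowdisplaybreaks[3]
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ad}{ad}

\title{Which equations of KdV type have non-Abelian analogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each equation of the Svinolupov--Sokolov list of integrable KdV type equations, we decide whether it has a non-Abelian analog with higher symmetries. In particular, we construct such an analog, with an arbitrary non-Abelian parameter, for the elliptic Calogero--Degasperis equation. Its right hand side is algebraic, and we prove that a rational one is impossible.
\end{abstract}

\section{Introduction}

Many integrable equations remain integrable when the unknown function is a matrix of arbitrary size, provided that the factors are ordered properly. Among the equations
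\begin{equation}\label{eq}
 u_t=u_{xxx}+f(x,u,u_x,u_{xx}),
\end{equation}
the classical examples are the Korteweg--de Vries equation (KdV) and two versions of the modified equation \cite{KK,LA}. Homogeneous polynomial non-Abelian equations were listed in \cite{OS}, and this list was proved to be complete in \cite{OW}. Some rational equations were found in \cite{SS96}. For related results on lattices, see \cite{NW}.

The scalar integrable equations (\ref{eq}) were classified by Svinolupov and Sokolov \cite{SS82,MS}. Adler \cite{A} pointed out that it is unknown which of them have non-Abelian analogs. He constructed analogs of the exponential Calogero--Degasperis equation and of two degenerate Krichever--Novikov equations, together with differential substitutions. He considered it likely that no analogs exist for the generic Krichever--Novikov equation \cite{KN} and for the elliptic Calogero--Degasperis equation \cite{CD}. The latter is the last member of the tower of modifications of KdV, and can be written as
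\begin{equation}\label{sw}
 w_t=w_{xxx}-\frac{3w_x(w_{xx}+2R'(w))^2}{2(w_x^2+4R(w))}+6(2w+a-\beta_1-\beta_2)w_x,
\end{equation}
where $R(w)=w(w+a-\beta_1)(w+a-\beta_2)$.

The aim of this paper is to settle the question for the whole list. It turns out that (\ref{sw}) does have a non-Abelian analog for every $R$, so that the whole tower survives. The scalar substitution from (\ref{sw}) to the previous equation contains a square root, which cancels in the equation itself. In the non-Abelian case it is replaced by a root of a matrix quadratic equation, and this root does not cancel.

The results are stated in section~\ref{s:eqs}. In section~\ref{s:lin} the equations and their symmetries are derived from linear problems. Section~\ref{s:no} contains the non-existence proofs, which apply the formal symmetry method \cite{MSS} to triangular $2\times2$ matrices. B\"acklund transformations are described in section~\ref{s:BT}.

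\section{Equations and substitutions}\label{s:eqs}

Let $D$ be the total $x$-derivative and $u_k=D^k(u)$. A {\em non-Abelian function} is a power series with complex coefficients in $x-x^0$ and finitely many non-commuting variables $u_k-u_k^0$, $u^0_k\in\mathbb C$, which converges for matrices of small norm and any size. Non-Abelian parameters are treated as additional variables. For example, any non-commutative rational expression which is regular at some scalar point is such a function. The usual majorant proof of the implicit function theorem applies to these series.

A {\em non-Abelian analog} of (\ref{eq}) is an equation $u_t=u_3+F(x,u,u_1,u_2)$ with two properties. First, $F$ is a non-Abelian function equal to $f$ for commuting variables. Second, the equation has symmetries $u_\tau=G(x,u,u_1,\dots)$, given by non-Abelian functions, whose scalar versions have arbitrarily high order. The analog is {\em rational} if, for each matrix size, $F$ is rational in the entries of $u_1$ and $u_2$. Both notions are invariant under scalings and point changes $u\to\phi(x,u)$.

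We will use the following two equations from \cite{A}:
\begin{align}
\tag*{mKdV$_2(a)$}
 & v_t=v_{xxx}+3[v,v_{xx}]-6vv_xv-3(v_x+v^2)a-3a(v_x-v^2),\\
\tag*{CD$(b,\beta)$}
 & p_t=(D-\ad p)\bigl(p_{xx}-\tfrac32(p_x+p^2-b)p^{-1}(p_x-p^2+b)+[p,p_x]-2p^3-6\beta p\bigr).
\end{align}
Let $a$ be a non-Abelian constant, $\beta_1,\beta_2\in\mathbb C$, and
\[
 b_i=a-\beta_i,\qquad A=w+b_2,\qquad B=w+b_1.
\]
Define $p,r,h$ as functions of $w,w_x,w_{xx}$ by the relations
\begin{gather}
\label{pr} pr=w,\qquad pA-Br=w_x,\\
\label{h} phA+Bhr=w_{xx}+p(A+B)r+(w+B)A+B(w+A).
\end{gather}
They determine non-Abelian functions near any scalar solution with $pA+Br\ne0$. For matrices these functions are algebraic: $P=pB^{-1}$ solves the quadratic equation $P^2BA-Pw_x-w=0$, and (\ref{h}) is linear in $h$. The new equation is
\begin{equation}\label{ECD}
\begin{aligned}
 w_t=w_{xxx}&-\tfrac32(ph^2A-Bh^2r)+3ph(rA+Br)-3(Bp+pA)hr\\
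 &+3(2w+a-2\beta_1)w_x+3w_x(2w+a-2\beta_2).
\end{aligned}
\end{equation}

\begin{proposition}\label{p:ECD}
Equation (\ref{ECD}) is a non-Abelian analog of (\ref{sw}). It belongs to a commutative hierarchy with flows of all odd orders. If $w$ is its solution, then $p$ satisfies {\upshape CD}$(b_1,\beta_1)$, $r$ satisfies {\upshape CD}$(b_2,\beta_2)$, and $v=\frac12h-p-r$ satisfies {\upshape mKdV}$_2(a)$.
\end{proposition}

Now recall the scalar classification \cite[Theorem 1, Remarks 5, 6]{MS}. Up to point transformations (including scalings and Galilean transformations), each integrable equation (\ref{eq}) is one of the following:
\begin{align}
\tag{E1--E3} & u_t=u_3+uu_1,\qquad u_t=u_3+u^2u_1,\qquad u_t=u_3+u_1^2,\\
\tag{E4} & u_t=u_3-\tfrac12u_1^3+(c_1e^{2u}+c_2e^{-2u})u_1,\\
\tag{E5} & u_t=u_3-\frac{3u_1u_2^2}{2(u_1^2+1)}+c_1(u_1^2+1)^{3/2}+c_2u_1^3,\\
\tag{E6} & u_t=u_3-\frac{3(u_2^2-R(u))}{2u_1},\qquad \deg R\le4,\\
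\tag{E7} & u_t=u_3-\frac{3u_1u_2^2}{2(u_1^2+1)}-\frac32\wp(u)u_1(u_1^2+1),\\
\tag{E8} & u_t=u_3-\frac{3u_2^2}{4u_1}+c_1u_1^{3/2}+c_2u_1^2,\qquad (c_1,c_2)\ne(0,0),\\
\tag{E9} & u_t=u_3-\frac{3u_2^2}{4u_1}+\alpha u_1,\\
\tag{E10} & u_t=u_3-\frac{3u_2^2}{4u_1}+\frac{3u_2(\sqrt{\alpha'u_1}+u_1)}{\alpha-u}+g(x,u,u_1),\qquad\alpha'\ne0,\\
\tag{E11} & u_t=u_3+3u^2u_2+9uu_1^2+3u^4u_1+\alpha u_1+\tfrac12\alpha'u,\\
\tag{E12} & u_t=u_3+3uu_2+3u_1^2+3u^2u_1+D(\alpha u)+\beta,\\
\tag{E13} & u_t=u_3+\alpha u_1+\beta u.
\end{align}
Here $\alpha,\beta$ are analytic functions of $x$, and $\wp$ is a non-constant, possibly degenerate, Weierstrass function. The function $g$ is given in \cite[(2.20)]{MS}; its form is irrelevant for us. Equation (E6) is the Krichever--Novikov equation, (E7) is a form of (\ref{sw}), and (E11) is the Ibragimov--Shabat equation. Our main result divides this list into three parts.

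\begin{proposition}\label{p:main}
{\upshape(i)} Equations {\upshape(E1)--(E4), (E12), (E13)}, and {\upshape(E6)} with $R$ equal to the square of a polynomial, have rational non-Abelian analogs.

{\upshape(ii)} Equations {\upshape(E7), (E9)}, and {\upshape(E5), (E8)} with $c_1=0$, have non-Abelian analogs, but no rational ones.

{\upshape(iii)} The remaining equations have no non-Abelian analogs. These are {\upshape(E5)} and {\upshape(E8)} with $c_1\ne0$, {\upshape(E6)} with $R$ not a square, {\upshape(E10)} and {\upshape(E11)}.
\end{proposition}

\begin{remark}
The analogs in (i) are known \cite{OS,SS96,A} or follow at once by linearization; the new statements are (ii) and (iii). Thus the expectation of \cite{A} is correct for the Krichever--Novikov equation, and for (\ref{sw}) it is correct only in the rational class. For (E11) with $\alpha=0$, homogeneous polynomial analogs were already excluded by \cite{OW}.
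\end{remark}

\begin{remark}
The negative statements also cover equations with non-Abelian parameters, provided that these can be given scalar values. We do not consider equations which involve traces or transposition, or which have a leading term other than $u_3$. Nor do we list all analogs of a given equation.
\end{remark}

\section{Derivation from linear problems}\label{s:lin}

{\it The hierarchy.} Let $L=D^2-u$ and $M_n=2^{n-1}(L^{n/2})_+$ for odd $n$. The non-Abelian KdV flows $L_{t_n}=[M_n,L]$ commute \cite{W}, and so do their extensions $\psi_{t_n}=M_n\psi$ to solutions of $L\psi=-\psi\Lambda$ with a constant $\Lambda$. As in \cite{LA,A}, take a solution $y$ with $\Lambda=a$ and a solution $\psi$ with $\Lambda=\lambda\in\mathbb C$, and set
\[
 v=y^{-1}y_x,\qquad \varphi=y^{-1}\psi,\qquad b=a-\lambda.
\]
Then $y^{-1}uy=v_x+v^2+a$ and $\varphi_{xx}=b\varphi-2v\varphi_x$. Conjugation by $y$ turns $D$ into $D+\ad v$. Hence it turns any differential polynomial $\xi$ in $u$ into a polynomial $\hat\xi=y^{-1}\xi y$ in $a,v,v_x,\dots$ Writing $M_n=\sum_k(\xi_k+\zeta_kD)(-L)^k$, we find
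\[
 v_{t_n}=(D+\ad v)\sum_k(\hat\xi_k+\hat\zeta_kv)a^k,\qquad
 \varphi_{t_n}=\sum_k\bigl((\hat\xi_k+\hat\zeta_kv)(\lambda^k-a^k)\varphi+\lambda^k\hat\zeta_k\varphi_x\bigr).
\]
Since $\lambda^k-a^k$ is divisible by $b$, we have
\begin{equation}\label{phi}
 \varphi_{t_n}=Yb\varphi+W\varphi_x,\quad \varphi_{xt_n}=Xb\varphi+Z\varphi_x,\qquad X=Y_x+W,\quad Z=Yb+W_x-2Wv,
\end{equation}
with polynomial coefficients. If $v_k$ has weight $k+1$ and $a,\lambda$ have weight $2$, then $Y,W,X,Z$ have weights $n-2$, $n-1$, $n-1$, $n$. For $t=t_3$, the equation for $v$ is mKdV$_2(a)$, and
\begin{equation}\label{YW}
 Y=4v,\qquad W=-2(v_x+v^2+a+2\lambda).
\end{equation}

Put $p=-b\varphi\varphi_x^{-1}$ for $\lambda=\beta_1$ and $r=\varphi_x\varphi^{-1}$ for $\lambda=\beta_2$. Marking these two values of $\lambda$ by subscripts, we get
\begin{equation}\label{prt}
\begin{aligned}
 p_x&=p^2-b_1+2pv,&\qquad p_{t_n}&=b_1Y_1p-b_1W_1+pX_1p-pZ_1,\\
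 r_x&=b_2-r^2-2vr,& r_{t_n}&=X_2b_2+Z_2r-rY_2b_2-rW_2r.
\end{aligned}
\end{equation}
These are polynomial flows in the variables $p,r,v,v_x,\dots$ They commute with each other and with $D$ for generic matrices by construction, and therefore identically, for all $a$, $\beta_1$, $\beta_2$.
\smallskip

{\it Proof of Proposition \ref{p:ECD}.} We take $w=pr$, which is the variable used by Yamilov \cite{Y} in the scalar case. Let
\[
 h=2(v+p+r),\qquad \delta=\beta_2-\beta_1=B-A,\qquad T_\pm(\xi)=p\xi A\pm B\xi r.
\]
The $x$-parts of (\ref{prt}) become
\begin{equation}\label{prx}
 p_x=ph-p^2-w-B,\qquad r_x=r^2-hr+w+A.
\end{equation}
They imply $w_x=pA-Br$, and one more differentiation gives (\ref{h}). At a scalar point, the Jacobian of $(p,r)\mapsto(w,w_x)$ is $-(pA+Br)$, and $w_{k+2}=2T_+(v_k)+\cdots$ for $k\ge0$. Hence
\[
 (p,r,v,v_x,\dots)\mapsto(w,w_x,w_{xx},\dots)
\]
is a triangular change which is invertible where $pA+Br\ne0$. So (\ref{prt}) turns into commuting evolution equations for $w$ alone:
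\begin{equation}\label{wn}
 w_{t_n}=b_1Y_1w-b_1W_1r+pX_1w+pX_2b_2-wY_2b_2-wW_2r+p(Z_2-Z_1)r.
\end{equation}
The scalar version of (\ref{wn}) has order $n$, because the substitution $v(w,w_x,w_{xx})$ maps it to the mKdV flow of order $n$.

For $n=3$ we have $Z_2-Z_1=4\delta v$, and (\ref{YW}) gives
\[
 w_t=2T_+(v_x)-2T_-(v^2+a)+4Bvw-4wvA+4\delta(pvr+pw+wr)+4\beta_1Br-4\beta_2pA.
\]
Substitute $v=\frac12h-p-r$ here, and compute $w_{xxx}$ from (\ref{h}). Using (\ref{prx}) and collecting the terms by their degree in $h$, we obtain
\begin{align*}
 w_t={}&T_+(h_x)-\tfrac12T_-(h^2)+C+3phrA-3Bphr+2\delta phr\\
 &+2wpA-2Brw-2pBA+2BAr+\delta T_+(1)-3(\beta_1+\beta_2)w_x,\\
 w_{xxx}={}&T_+(h_x)+T_-(h^2)+C-ph(A+2B)r+p(2A+B)hr\\
 &+2(w+B)Br-2pA(w+A)-\delta T_+(1)-(w+3B)w_x-w_x(w+3A),
\end{align*}
where $C=phpA-Brhr-(p^2+w)hA+Bh(r^2+w)$. The difference of these two relations is (\ref{ECD}).

For commuting variables, $(pA+Br)^2=w_x^2+4R$ and $h(pA+Br)=w_{xx}+2R'$ with $R=wAB$. The terms linear in $h$ cancel, and (\ref{ECD}) becomes (\ref{sw}).

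Finally, the elimination of $v$ from the equations for $r$ gives CD$(b_2,\beta_2)$, as shown in \cite[sect.~3]{A}. For $n=3$, the equations for $p$ have the same form as those for $r$ after reversing the order of factors and changing $(v,r)\to(-v,-p)$. This operation leaves CD invariant, so $p$ satisfies CD$(b_1,\beta_1)$. \qed
\smallskip

We now prove all the existence statements of Proposition \ref{p:main}. The parameters are scalar from now on, and terms $cu_1$ are ignored, since $D$ commutes with all flows. In each case, the orders of the scalar flows are found as above.
\smallskip

{\it Equation {\upshape(E7)}.} Let $w=\wp_0(u)+\mathrm{const}$ solve $(dw/du)^2=4R(w)$. By the duplication formula, this change brings (\ref{sw}) to (E7) with $\wp(u)=4\wp_0(2u)$. All non-constant $\wp$ arise in this way.
\smallskip

{\it Equation {\upshape(E5)} with $c_1=0$.} We use two limits. First, let $b_1=0$, replace $(p,w)$ by $(\varepsilon p,\varepsilon w)$ and let $\varepsilon\to0$. All flows (\ref{prt}) have limits. The relations $w=pr$, $w_x=p(b_2-r^2)$ still give an invertible change at a generic point. In (\ref{sw}), $R$ becomes $b_2w^2$ and the term $ww_x$ disappears. Then $w=\exp(2\sqrt{b_2}\,u)$ leads to (E5) with any $c_2=-2b_2\ne0$.

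Second, replace $(x,t_n,v,w)$ by $(\varepsilon x,\varepsilon^nt_n,v/\varepsilon,w^0+\varepsilon w)$, and use $w,p,v,v_x,\dots$ as coordinates. The flows of $v$ and $p$ have limits as $\varepsilon\to0$. So does (\ref{wn}): it is multiplied by $\varepsilon^{n-1}$, and its weight in the variables $v_k$ is at most $n-1$, since $Z_2-Z_1$ is divisible by $\delta$. In the limit, $w_x=(w^0+b_2)p-w^0(w^0+b_1)p^{-1}$ and $p_x=2pv$, so the change is again invertible at a generic point. For $4R(w^0)=1$ we get (E5) with $c_2=0$.
\smallskip

{\it Equation {\upshape(E8)} with $c_1=0$.} For $a=0$, the variable $\chi=y_xy^{-1}$ satisfies $u=\chi_x+\chi^2$ and has polynomial flows. The KdV flows are total derivatives, so they extend to a potential $U$ with $U_x=u$. For $q=U-\chi$ we have $q_x=\chi^2$, and every $q_{t_n}$ is a differential polynomial in $\chi=q_x^{1/2}$. In particular,
\[
 q_t=q_{xxx}-3\bigl(D(q_x^{1/2})\bigr)^2-3q_x^2,
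\]
which is an analog of (E8) up to a scaling.
\smallskip

{\it Equations {\upshape(E9), (E12), (E13)}.} A linear equation $\psi_t=K\psi$ with scalar coefficients has the symmetries $\psi_\tau=K^j\psi$, also for a matrix $\psi$. This covers (E13), and the substitution $u=\psi^{-1}\psi_x$ covers (E12). For (E9), take $K=D^3+\alpha D+\frac12\alpha'$ and $u_x=\psi^2$. For odd $j$ the operator $K^j$ is skew-adjoint, so $\psi K^j(\psi)+K^j(\psi)\psi$ is the total derivative of a quadratic expression. This defines commuting flows for $u$, and the first one is $u_t=u_{xxx}-3(D(u_x^{1/2}))^2+\alpha u_x$.
\smallskip

{\it Equations {\upshape(E1)--(E4), (E6)}.} The flows of $u$, $v$ and $U$ give (E1)--(E3). Eliminating $v$ from the equations for $r$, we get (E4) for $\log r$, up to a shift and a change of sign. The case $c_1=c_2=0$ is the limit $r\to\varepsilon r$, $\varepsilon\to0$, with $b_2=0$. Next, consider the system
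\[
 z_{xx}=bz+c-2vz_x,\qquad z_{t_n}=Y(bz+c)+Wz_x.
\]
It is a shift of (\ref{phi}) for $b\ne0$, and remains compatible for $b=0$ by continuity. The elimination of $v$ gives the equation SKdV of \cite{A}, whose scalar version is (E6) with $R=(bz+c)^2$. Any square $R$ takes this form after a M\"obius transformation. All these analogs are rational.

\section{Obstructions}\label{s:no}

Assume that (\ref{eq}) has a non-Abelian analog. The notation of this section is independent of the previous one. All arguments are local, near a generic point, and $\equiv$ means equality modulo total derivatives.
\smallskip

{\it Triangular matrices.} On matrices $\left(\begin{smallmatrix}u&\varphi\\0&v\end{smallmatrix}\right)$, the analog reduces to two uncoupled copies of (\ref{eq}), for $u$ and $v$, and a linear equation
\[
 \varphi_t={\cal A}\varphi,\qquad {\cal A}=D^3+a_2D^2+a_1D+a_0.
\]
The coefficients are analytic functions of $x$ and $u_k,v_k$, $k\le2$, near the diagonal $u_k=v_k$. On the diagonal, $a_i=\partial f/\partial u_i$. Conjugation of $\mathrm{diag}(u,v)$ by a constant unipotent matrix shows that $\varphi=u-v$ is a solution, that is,
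\begin{equation}\label{sol}
 f[u]-f[v]=a_2(u_2-v_2)+a_1(u_1-v_1)+a_0(u-v).
\end{equation}
We call $\varrho$ a {\em density} with {\em flux} $\sigma$ if $D_t\varrho=D\sigma$ in virtue of the two copies of (\ref{eq}). The usual canonical conservation laws \cite{MSS,MS} have the following counterpart.

\begin{proposition}\label{p:can}
The function $a_2$ is a density, so that we can introduce a potential $m$ with $m_x=-a_2/3$ and a local $m_t$. The functions
\[
 \rho=a_1-\tfrac13a_2^2,\qquad V=a_0-m_t+m_x^3+\rho m_x,
\]
and the flux of $\rho$, are densities as well.
\end{proposition}

\begin{proof}
A symmetry gives an operator ${\cal B}$ of order $n\ge7$ such that $D_t{\cal B}-[{\cal A},{\cal B}]=D_\tau{\cal A}=O(D^2)$. Its leading coefficient is constant, and we make it $1$. Then $L={\cal B}^{1/n}$ satisfies $D_tL-[{\cal A},L]=O(D^{3-n})$. Hence, for $M=L^3+k_2L^2+k_1L$ with constant $k_i$,
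\[
 D_tM=[{\cal A}-M,M]+O(D^{-2}).
\]
If ${\cal A}-M=gD^j+\cdots$, the commutator is $-3D(g)D^{j+2}+\cdots$, while $D_tM=O(D^2)$. So $g$ is constant for $j=2,1$, and we can choose $k_i$ so that ${\cal A}-M=g+O(D^{-1})$. The coefficient of $D^2$ now gives $D_ta_2=-3Dg$, and we put $m_t=g$. The series
\[
 \tilde M=e^{-m}Me^m=D^3+(\rho+3m_{xx})D+(V+m_{xxx})+\mu_1D^{-1}+\mu_2D^{-2}+\cdots
\]
has local coefficients and satisfies $D_t\tilde M=[\tilde M_+,\tilde M]+O(D^{-2})$. Therefore
\[
 D_t(\rho+3m_{xx})=3D\mu_1,\qquad D_t(V+m_{xxx})=3D(D\mu_1+\mu_2).
\]
Finally, $D_t\mu_1\equiv0$, since it is the residue of a commutator.
\end{proof}

Restriction to the diagonal shows that $\rho_0[u]=f_{u_1}-\frac13f_{u_2}^2$ and its flux are densities too.

Below, ``at $u=v$'' means that only the values of $u$ and $v$ are equated, while their derivatives stay independent. Let $\Delta=u_1-v_1$. At $u=v$, the coefficient $a_0$ drops out of (\ref{sol}), and completing the square gives the key relation
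\begin{equation}\label{sq}
 \bigl(\Delta_x+\tfrac23a_2\Delta\bigr)^2=\Delta_x^2+\tfrac43\Delta(f[u]-f[v])-\tfrac43\rho\Delta^2.
\end{equation}

We also need a standard fact (cf.\ \cite[Lemma 1]{MS}). Consider an uncoupled system $u^i_t=K^i=u^i_3+f^i$. The variational derivative $\gamma$ of a density satisfies $D_t\gamma+K_*^\dagger\gamma=0$. Linearization gives $D_t\gamma_*+\gamma_*K_*+K_*^\dagger\gamma_*+Q=0$, where the operator $Q$ contains the second derivatives of $f^i$. Its order is at most $4$, and at most $2$ if $f^i_{u_2}$ does not depend on derivatives. Let $\gamma_*=(s_{ij})D^n+\cdots$ with $n+2>\operatorname{ord}Q$. Then the coefficient of $D^{n+2}$ gives
\begin{equation}\label{hess}
 3D(s_{ij})=(f^i_{u_2}+f^j_{u_2})s_{ij}.
\end{equation}

{\it Equations {\upshape(E5)--(E10)}: the leading terms.} Put $u_1=S(\theta)$ and $v_1=S(\eta)$, where $S=\sinh\theta$ for (E5), (E7), $S=e^\theta$ for (E6), and $S=\theta^2$ for (E8)--(E10). Then $S'''=\kappa S'$, with $\kappa=1$ in the first two cases and $\kappa=0$ in the last one, and
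\[
 f=-\tfrac32S''(\theta)\theta_1^2+\ell\theta_1+f_0(x,u,\theta).
\]
Here $\ell=0$, except for (E10), where $\ell=6(\sqrt{\alpha'}\theta^2+\theta^3)/(\alpha-u)$.

Let $\varrho$ be a density depending on derivatives of order at most $2$, and let $k_{ij}$ be its second derivatives with respect to $\theta_1,\eta_1$. Since $f_{u_2}=-3D\log S'+\ell/S'$, equation (\ref{hess}) with $n=4$ reads
\[
 3Dk_{ij}=\bigl((\ell/S')^i+(\ell/S')^j\bigr)k_{ij}.
\]
If $\ell=0$, then $k_{ij}$ is constant. For (E10), $k_{ij}$ cannot depend on derivatives, so $Dk_{ij}$ is even in $\theta$ and $\eta$. As $\ell/S'$ is not even, $k_{ij}=0$. In all cases,
\begin{equation}\label{quad}
 \text{$\varrho$ is a polynomial in $\theta_1,\eta_1$ of degree $\le2$, with a constant quadratic part.}
\end{equation}

Write the quadratic part of $\rho$ as $\frac34K(\theta_1,\eta_1)-\frac34\kappa(\theta_1^2+\eta_1^2)$. By the identity $S'(\theta)^2-2\Delta S''(\theta)+\kappa\Delta^2=S'(\eta)^2$, the quadratic part of the right hand side of (\ref{sq}) is
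\[
 \bigl(S'(\eta)\theta_1-S'(\theta)\eta_1\bigr)^2-\Delta^2K(\theta_1,\eta_1).
\]
It must be a square, because $a_2$ is also a polynomial by (\ref{quad}). Equating its determinant to zero, we get $K(S'(\theta),S'(\eta))=\Delta^2\det K$. For $S=\sinh\theta$ and $S=\theta^2$, the terms $\sinh\theta\sinh\eta$ and $\theta^4$ show that $\det K=0$. For $S=e^\theta$, the relation says that $K$ is a multiple of $(\theta_1-\eta_1)^2$, so again $\det K=0$. Hence $K=0$, and at $u=v$
\begin{equation}\label{root}
 \Delta_x+\tfrac23a_2\Delta=S'(\eta)\theta_1-S'(\theta)\eta_1+\lambda,
\end{equation}
where $\lambda$ does not depend on $\theta_1,\eta_1$. The sign is fixed by the regularity of $a_2$ at $\theta=\eta$.

The coefficient of $u_2$ in $a_2$ is therefore $\frac3{2\Delta}\bigl(S'(\eta)/S'(\theta)-1\bigr)$ at $u=v$. The ratio here is $\sqrt{(v_1^2+1)/(u_1^2+1)}$ for (E5), (E7), and $\sqrt{v_1/u_1}$ for (E8), (E9). So these equations have no rational analogs, which completes the proof of part (ii).

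Let $\mu\theta_1+\nu\eta_1+\rho^0$ be the remaining part of $\rho$. Substitute (\ref{root}) into (\ref{sq}) and eliminate $\lambda$ from the lower terms. We find that, at $u=v$,
\begin{gather}
\label{L1} S'(\theta)\ell[u]-S'(\eta)\ell[v]=\Delta\bigl(S'(\theta)\mu+S'(\eta)\nu\bigr),\\
\label{L2} f_0[u]-f_0[v]=\Delta\rho^0+\frac{\Delta^3\mu^2}{3S'(\eta)^2}\qquad\text{if }\ell=0.
\end{gather}

{\it Equations {\upshape(E5)--(E10)}: the structure of $\rho$.} For $\kappa=1$ we have $\rho_0=-\frac32\theta_1^2+\partial f_0/\partial u_1$. Hence, for both values of $\kappa$,
\[
 \hat\rho=\rho-\tfrac\kappa2(\rho_0[u]+\rho_0[v])
\]
is linear in $\theta_1,\eta_1$, with the coefficients $\mu,\nu$. Both $\hat\rho$ and its flux are densities.

Assign weight $k$ to $\theta_k,\eta_k$, and weight $0$ to $x,u,v$. Since $\theta_t=\theta_3-\frac\kappa2\theta_1^3+(\text{weight}\le2)$, the top weight part of a conservation law is a conservation law of the {\em truncated system}
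\[
 \theta_t=\theta_3-\tfrac\kappa2\theta_1^3,\qquad \eta_t=\eta_3-\tfrac\kappa2\eta_1^3,
\]
in which $x,u,v$ are parameters. For this system, any function $N(\theta,\eta)$ satisfies
\[
 D_tN\equiv\tfrac12\Phi(N),\qquad \Phi(N)=(\theta_1\partial_\theta+\eta_1\partial_\eta)^3N-\kappa(N_\theta\theta_1^3+N_\eta\eta_1^3).
\]
By (\ref{hess}) with $n=2$, a non-zero cubic form in $\theta_1,\eta_1$ is not a density of the truncated system. So $\Phi(N)=0$ whenever $N$ or $D_tN$ is such a density. The solutions of $\Phi(N)=0$ are the polynomials in $\theta,\eta$ of degree $\le2$ if $\kappa=0$, and the combinations of $1,e^{\pm\theta},e^{\pm\eta}$ if $\kappa=1$. Denote by $\cal N$ the space of these solutions, with coefficients depending on $x,u,v$. In particular, all densities of weight $0$ of the full system lie in $\cal N$.

Let $2\omega=\nu_\theta-\mu_\eta$. For the truncated system,
\[
 0\equiv D_t(\mu\theta_1+\nu\eta_1)\equiv-2(\omega_\theta\theta_1+\omega_\eta\eta_1)(\theta_2\eta_1-\eta_2\theta_1)-\kappa\omega\theta_1\eta_1(\theta_1^2-\eta_1^2).
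\]
In a total derivative, the coefficients of $\theta_2,\eta_2$ form a gradient with respect to $\theta_1,\eta_1$. This forces $\omega_\theta=\omega_\eta=0$, and then $\kappa\omega=0$. Thus
\begin{equation}\label{N}
 \hat\rho=DN+\omega(x,u,v)(\theta\eta_1-\eta\theta_1)+\Gamma,
\end{equation}
where $N$ and $\Gamma$ have weight $0$. For $\kappa=0$, the truncated flux of $\theta\eta_1-\eta\theta_1$ is bilinear with constant coefficients, so it is a truncated density. Since the flux of $\hat\rho$ is a density, $D_tN$ is a truncated density for both values of $\kappa$. Therefore $N\in\cal N$.

If $\omega=0$, then $\Gamma$ is a density and $\Gamma\in\cal N$. For (E8) we also need the case $\omega\ne0$. Here $u_t$ and $\theta_t$ are polynomial in $\theta$. So the weight $3$ part of $D_t(\hat\rho-DN)\equiv0$ says that $\Phi(\Gamma)$ is equivalent, for the truncated system, to a polynomial in $\theta,\eta$ and their derivatives. Taking variational derivatives, we see that the third derivatives of $\Gamma$ with respect to $\theta,\eta$ are polynomials. Hence $\Gamma$ is a polynomial in $\theta,\eta$.
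\smallskip

{\it Equations {\upshape(E5), (E8), (E10)}.} We have shown that $\mu$ and $\nu$ are entire functions of $\theta,\eta$, and so is $\rho^0$ for (E5) and (E8). Thus (\ref{L1}) and (\ref{L2}) can be continued analytically to another branch of the curve $\Delta=0$, where their right hand sides vanish.

For (E5), take $\eta=\pi i-\theta$; then (\ref{L2}) gives $2c_1\cosh^3\theta=0$. For (E8), take $\eta=-\theta$; then (\ref{L2}) gives $2c_1\theta^3=0$. In both cases $c_1=0$. For (E10), relation (\ref{L1}) with $\eta=-\theta$ says that $\ell$ is odd in $\theta$, which contradicts $\alpha'\ne0$.
\smallskip

{\it Equation {\upshape(E6)}.} Let $p=u_1=e^\theta$ and $q=v_1=e^\eta$. In (\ref{N}) we have $\omega=0$ and
\[
 N=n_0+n_1p+n_2/p+n_3q+n_4/q,\qquad \Gamma=g_0+g_1p+g_2/p+g_3q+g_4/q.
\]
By (\ref{L1}), $n_1=n_3=0$ and $n_2=-n_4=:n$ at $u=v$. Since $f_0=3R/(2p)$, relation (\ref{L2}) becomes
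\[
 N_x+pN_u+qN_v+\Gamma=\bigl(\tfrac34R-\tfrac13n^2\bigr)(1/p-1/q)^2.
\]
The terms with $p^{-2}$ give $9R=4n^2$, so $n=n(u)$. Then the terms with $1/p$ and $1/q$ give $g_2=g_4=0$ at $u=v$. It remains to prove that $n'''=0$.

Modulo terms of weight $\le1$, we have $u_t=p(\theta_2-\frac12\theta_1^2)$ and $(e^{\pm\theta})_t=D\bigl(e^{\pm\theta}(\pm\theta_2-\frac12\theta_1^2)\bigr)$. Integration by parts gives, modulo such terms and for any $N\in\cal N$,
\begin{align*}
 \tfrac23D_tN\equiv{}&(\theta_1^2-\eta_1^2)\bigl((n_{1,v}-n_{3,u})pq+n_{2,v}q/p-n_{4,u}p/q\bigr)\\
 &+\theta_1^2\bigl((n_{1,x}-n_{0,u})p+n_{2,x}/p\bigr)+\eta_1^2\bigl((n_{3,x}-n_{0,v})q+n_{4,x}/q\bigr).
\end{align*}
If $D_tN$ is a density, this form must vanish by (\ref{quad}). This means that $n_2=n_2(u)$, $n_4=n_4(v)$ and $n_0+n_1p+n_3q\equiv0$.

Apply this first to the density $\Gamma$. We get $g_2=g_4=0$ identically, so $\Gamma$ is the total derivative of a function of $x,u,v$, which we include in $n_0$. Now $D_tN$ is the flux of $\hat\rho$, hence a density. Therefore $N\equiv n(u)/p-n(v)/q$. A direct calculation gives
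\[
 D_t\bigl(n(u)/p\bigr)\equiv2n'''p^2+(2n'R-nR')/p^2.
\]
So $D_tN$ is equivalent to a density of weight $0$, which must lie in $\cal N$. Hence $n'''=0$, and $R$ is the square of a polynomial.
\smallskip

{\it Equation {\upshape(E11)}.} We first find all densities, allowing explicit dependence on $t$. Equation (\ref{hess}) reads $Ds_{ij}=((u^i)^2+(u^j)^2)s_{ij}$ and has only the zero solution. It applies for all $n\ge1$, so $\gamma$ depends on $x,t,u,v$ only. For the first component $\gamma^1$, the coefficients of $v_2$ and $u_2$ in $D_t\gamma+K_*^\dagger\gamma=0$ give
\[
 D\gamma^1_v=(u^2+v^2)\gamma^1_v,\qquad D\gamma^1_u=2u^2\gamma^1_u-2u\gamma^1.
\]
Hence $\gamma^1=c(t)u$. The function $u^2$ is a density with the flux $\sigma[u]=2uu_2-u_1^2+6u^3u_1+u^6+\alpha u^2$, so $c$ is constant. Thus every density is equivalent to a constant linear combination of $u^2$ and $v^2$.

Write $\rho=l_1u^2+l_2v^2+DN$. Its flux is equivalent to some $k_1u^2+k_2v^2$. Therefore
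\[
 N-x(l_1u^2+l_2v^2)-t(k_1u^2+k_2v^2)
\]
is a density. Since $D_tN$ does not contain $t$, the description of densities gives $k_i=0$. Differentiating the resulting relation $N\equiv(n_1+l_1x)u^2+(n_2+l_2x)v^2$ shows only that $N$ may contain $x$; we determine $l_i$ below. On the diagonal $\rho=\alpha+18uu_1$, so we have
\[
 \rho=\alpha+l_1u^2+l_2v^2+D\bigl((n_1+l_1x)u^2+(n_2+l_2x)v^2\bigr)+D^2\bigl((u-v)k(x,u,v)\bigr),
\]
with $l_1+l_2=0$ and $n_1+n_2=9$. Put $l=l_1$ and $e=n_1+lx-\frac92$. At $u=v$ the term $l(u^2-v^2)$ vanishes, and the last term equals $k\Delta_x+2\Delta Dk$. The right hand side of (\ref{sq}) must be the square of a polynomial in $u_2,v_2$. This polynomial can only be $\Delta_x+2u^2\Delta-\frac23k\Delta^2$, and the remaining terms give
\[
 u^2k-eu=k_x+k_uu_1+k_vv_1+\tfrac16k^2\Delta\qquad\text{at }u=v.
\]
Hence $k_u=-k_v=-k^2/6$ at $u=v$, so $k(x,u,u)$ does not depend on $u$. Then $u^2k-eu=k_x$ forces $e=0$, that is, $l=0$ and $n_1=n_2=\frac92$, and also $k=k_u=k_v=0$ at $u=v$. Let $\varepsilon=u-v$, and let $O(3)$ denote terms of degree $\ge3$ in $\varepsilon,\varepsilon_1,\varepsilon_2$. We have proved that
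\[
 \rho=\alpha+9(uu_1+vv_1)+O(3),\qquad a_2=3u^2\quad\text{at }u=v.
\]
Since $a_2$ is a density, $a_2=c_1u^2+c_2v^2-3D\mu$ with $\mu=\mu(x,u,v,u_1,v_1)$. Its value at $u=v$ shows that $c_1+c_2=3$ and that $\mu$ is divisible by $\varepsilon^2$, up to a constant. So $\mu=n(x,v,v_1)\varepsilon^2+O(3)$.

It remains to test the density $V$. Its part quadratic in $\varepsilon$ is equivalent to $J\varepsilon_1^2+J_0\varepsilon^2$, and $J$ must vanish, because $V$ is equivalent to a combination of $u^2$ and $v^2$. The terms $O(3)$ do not affect $J$. If $\mu$ is omitted, then (\ref{sol}) gives, up to terms at most linear in $u_1,v_1$,
\[
 a_0=(u+v)(c_2u_2+c_1v_2)+9u_1v_1,\qquad -m_t\equiv-c_1u_1^2-c_2v_1^2,\qquad V\equiv-3\varepsilon_1^2.
\]
The term $\mu$ adds to $V$ the quadratic expression
\[
 (3\varepsilon_2+6v^2\varepsilon_1)(2n\varepsilon_1+\varepsilon Dn)-2n\varepsilon(\varepsilon_3+3v^2\varepsilon_2),
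\]
up to multiples of $\varepsilon\varepsilon_1$ and $\varepsilon^2$. Here the first summand comes from $a_0$ and the second one from $m_t$. Integrating by parts, we find
\[
 J=-3-9Dn+18v^2n.
\]
The equation $J=0$ implies that $n$ depends on $x$ only, and then it has no solutions. This completes the proof of Proposition \ref{p:main}. \qed

\section{B\"acklund transformations}\label{s:BT}

We return to the notation of section \ref{s:lin}. In \cite{A}, the B\"acklund transformations for the CD equation were written as the chain
\[
 (p_np_{n+1})_x=p_n(p_n-p_{n+1})p_{n+1}-(a-\beta_n)p_{n+1}+p_n(a-\beta_{n+1}).
\]
For $w_n=p_np_{n+1}$ this is exactly (\ref{pr}). Thus the last step of Yamilov's construction \cite{Y} can be carried out in the non-Abelian case, if it is applied to this chain and algebraic functions are allowed.

It also gives a B\"acklund transformation for the new equation. Let $w$ solve (\ref{ECD}) with the parameters $(\beta_1,\beta_2)$. Then $r$ solves CD$(b_2,\beta_2)$, so it can play the role of $p$ in (\ref{prt}), with the parameter $\beta_2$ and
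\[
 \tilde v=\tfrac12r^{-1}(r_x-r^2+b_2).
\]
Choose $\beta_3\in\mathbb C$, and let $\tilde r$ be a generic solution of the compatible Riccati equations in the second line of (\ref{prt}), with $\tilde v$ and $\beta_3$. By the proof of Proposition \ref{p:ECD}, $\tilde w=r\tilde r$ solves (\ref{ECD}) with the parameters $(\beta_2,\beta_3)$ and the same $a$. The $x$-part of this transformation is
\[
 r(w,w_x;\beta_1,\beta_2)=p(\tilde w,\tilde w_x;\beta_2,\beta_3),
\]
where the functions $p$ and $r$ are defined by (\ref{pr}).

\end{document}
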